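\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0pt}{20pt}{6pt}{\large\bf}}
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname.\ }
\makeatother
\def\EE{\mathsf E}
\def\PP{\mathsf P}
\def\R{\mathbb R}
\def\LL{\mathbb L}
\def\cX{\mathcal X}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\gap{\par\vspace{6pt}}
\def\Gap{\par\vspace{12pt}}
\def\qed{\hfill$\square$}

\begin{document}

\title{\bf Sequential Testing and Quickest Detection\\ for Arbitrary Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\par\leftskip=2cm\rightskip=2cm\footnotesize

Ernst and Peskir proved the Gapeev-Shiryaev conjecture, according to which
a one-dimensional diffusion with a monotone signal-to-noise ratio has
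monotone testing and detection boundaries. The aim behind the conjecture is
to identify these boundaries as the unique solution to nonlinear integral
equations. We achieve this aim with no monotonicity, for every
non-exploding diffusion with locally Lipschitz coefficients, degenerate or
not, in any dimension and with any finite number of hypotheses or regimes.
The optimal stopping boundaries are continuous, and they form the only
solution without trap points to a system of Fredholm equations. A trap
point is a boundary point near which the process cannot leave the stopping
set. Under a curl condition on the drifts there are no such points at all.
Two examples show that, even for an analytic and increasing signal-to-noise
ratio, smooth fit can fail and the Fredholm equation can have a continuum
of monotone continuous solutions. The proofs use neither smooth fit nor
hypoellipticity, and they extend to general discounted optimal stopping
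problems.

\par}

\section{Introduction}

The Bayesian problems of testing the drift of a diffusion $X$, and of
detecting a change in it, have explicit solutions when the signal-to-noise
ratio is constant \cite[Sections 21--22]{PS}. Gapeev and Shiryaev
\cite{GS-1,GS-2} took up the general one-dimensional case. There the
optimal rule compares the posterior ratio $\varPhi_t$ with thresholds
depending on $X_t$, and the task is to find these functions. In quickest
detection, for example, one expects the threshold $b$ to be determined by
\begin{equation}\label{1.1}
\int_0^\infty e^{-\lambda t}\,\EE^\infty_{b(x),x}\Big[\Big(\varPhi_t-
\frac\lambda c\Big)I\big(\varPhi_t<b(X_t)\big)\Big]dt=0
\quad\text{for all } x.
\end{equation}
The difficulty is that $(\varPhi,X)$ has more coordinates than sources of
noise. Ernst and Peskir \cite{EP} proved that a monotone signal-to-noise
ratio gives monotone thresholds, as Gapeev and Shiryaev had conjectured.
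Their stated motivation is that monotonicity opens the way to a
characterisation such as \eqref{1.1}.

Characterisations of this kind have been obtained one model at a time. They
are known for Bessel processes \cite{JP-1,JP-2}, Ornstein-Uhlenbeck
processes \cite{GP}, several problems with constant drifts
\cite{ZS,EPZ,EP-0,EMP,JPPZ}, and linear switching diffusions \cite{EM}. The
usual route is to establish smooth fit and some geometric property of the
boundary, apply a change-of-variable formula (see \cite{CD} for a general
one), and adapt the uniqueness proof of Peskir \cite{Pe}. An approach
through Green kernels is developed in \cite{CCMS}. Recent work on general
state-dependent drifts concerns comparison of penalties \cite{Li} and
numerical methods \cite{YLX}. We know of no earlier characterisation for
general diffusions, even in dimension one.

In this paper we give one (Theorem 7). It covers every non-exploding
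diffusion with locally Lipschitz coefficients whose drift is governed by a
finite absorbing Markov chain. It thus treats at once the testing of any
number of hypotheses, quickest detection in one or several channels, and
detection with identification of the new drift. The optimal stopping sets
solve a system of Fredholm equations and have no \emph{trap points} where
waiting is strictly costly and the best decision is unique. Every other
admissible solution has such a point. Trap points are a local, one-sided
version of the trap curves of \cite{EP}. If $X$ is non-degenerate and its
drifts satisfy a curl condition, they cannot occur (Theorem 8).

The problem is formulated in Section 2. In Section 3 we prove that the
boundaries are finite and continuous. We compare the effect of a
perturbation with the expected stopping time, as De Angelis and Stabile do
in \cite{DS}. An exit estimate for two copies of the process makes this
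comparison local and independent of ellipticity.

In Section 4 we derive the integral equations. It is known from Jacka
\cite{Ja} that the obstruction is a local time term on the stopping set. We
remove it by a quadratic growth estimate in the directions of the noise,
modelled on the use of Harnack's inequality in the obstacle problem
\cite{Ca}. For non-degenerate $X$ we also obtain Lipschitz boundaries,
using the coupling of Lindvall and Rogers \cite{LR}.

Uniqueness is proved in Section 5. The martingale comparisons there
originate in \cite{Pe}. The new point is that trap points are exactly what
can defeat these comparisons, and that the optimal sets are free of them.

In Section 6 we return to the two problems of Gapeev and Shiryaev. We show
that monotonicity alone does not make the usual route available, since both
smooth fit and uniqueness among monotone continuous functions can fail.
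Section 7 carries the characterisation over to general optimal stopping
problems.

\section{Sequential decisions: Problem formulation}

This section describes the model and collects standard facts. The letter
$K$ denotes a finite positive constant that may change from line to line.
\gap

1.\ The hidden state $\theta=(\theta_t)_{t\ge0}$ is a Markov chain on
$\{1,\dots,N\}$ with generator $Q$, which reaches an absorbing state with
probability one from every state. The case $Q=0$ is allowed. Its initial
law $\pi$ is a row vector in the simplex $\Sigma$ with vertices
$e_1,\dots,e_N$.
\gap

2.\ Let $\cX\subseteq\R^d$ be open and connected, and let $B$ be an
$n$-dimensional Brownian motion independent of $\theta$. We observe
\begin{equation}\label{2.1}
dY_t=\rho_{\theta_t}(X_t)\,dt+dB_t,\qquad
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dY_t
\end{equation}
with $Y_0=0$ and $X_0=x\in\cX$. Thus $X$ has drift
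$\mu_i=\mu+\sigma\rho_i$ while $\theta$ is in state $i$. Our only
assumptions on the coefficients are that \emph{$\mu,\sigma,\rho_1,\dots,
\rho_N$ are locally Lipschitz, and that $X$ does not explode or leave $\cX$
when $\theta$ is frozen in any state}.

If $\sigma$ is invertible, the drifts $\mu_i$ are arbitrary and observing
$Y$ is the same as observing $X$. Allowing $\sigma$ to degenerate includes
Langevin dynamics and time-dependent signals.
\gap

3.\ A decision rule consists of a stopping time $\tau$ of $Y$ and a
decision $\delta\in\{1,\dots,m\}$ based on the observations up to $\tau$.
The Bayes risk is
\begin{equation}\label{2.2}
V(\pi,x)=\inf_{(\tau,\delta)}\EE_{\pi,x}\Big[\int_0^\tau c_{\theta_t}\,dt
+g_{\delta\theta_\tau}\Big]
\end{equation}
where $g_{ki}\ge0$ and $c_i\ge0$, with $c_i>0$ for absorbing $i$. We assume
that \emph{each decision is strictly best in some absorbing state}. After
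relabelling, this means that the states $1,\dots,m$ are absorbing and
\begin{equation}\label{2.3}
g_{kk}<g_{lk}\quad\text{for } k\ne l \text{ in } \{1,\dots,m\}.
\end{equation}
Sequential testing corresponds to $Q=0$ and $c_i=1$. In quickest detection
$m=1$, the loss $g_{1i}$ is the indicator of the states before the change,
and $c_i$ is a multiple of the indicator of the others. Taking $m>1$ adds
identification of the new drift.
\gap

4.\ Let $\varPi_t$ be the posterior law of $\theta_t$, and set
$Z=(\varPi,X)$ and $\bar\rho(\pi,x)=\sum_i\pi_i\rho_i(x)$. The filtering
equations \cite[Chapter 9]{LS} are
\begin{align}\label{2.4}
&d\varPi^i_t=(\varPi_tQ)_i\,dt+\varPi^i_t\big(\rho_i(X_t)-\bar\rho(Z_t)
\big)\cdot dW_t\\ \notag
&dX_t=\big(\mu(X_t)+\sigma(X_t)\bar\rho(Z_t)\big)dt+\sigma(X_t)\,dW_t
\end{align}
where the innovation $W$ is a Brownian motion. We abbreviate them to
\begin{equation}\label{2.5}
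dZ_t=\alpha(Z_t)\,dt+\Gamma(Z_t)\,dW_t .
\end{equation}
The coefficients are locally Lipschitz on $E=\Sigma\times\cX$, so $Z$ is
a strong Markov process. We write $\LL$ for its generator and $Z^z$ for the
solution started at $z$. Interiors and boundaries are taken relative to
$E$. Since $\theta$ is eventually constant, $\varPi_t$ converges almost
surely to a limit $\varPi_\infty$.
\gap

5.\ For $z=(\pi,x)$ define the following functions, which depend on $\pi$
only:
\begin{equation}\label{2.6}
c(z)=\sum_ic_i\pi_i,\quad G_k(z)=\sum_ig_{ki}\pi_i,\quad G=\min_kG_k,\quad
H_k=c+\LL G_k .
\end{equation}
Here $\LL G_k=\sum_i(\pi Q)_i\,g_{ki}$, so $H_k$ is linear and
$H_k(e_k)=c_k>0$. Let $p(z)$ be the mass that $\pi$ gives to the
non-absorbing states. The absorption time has a bounded mean, and hence
\begin{equation}\label{2.7}
\EE_z\int_0^\infty p(Z_t)\,dt\le K,\qquad |\LL G_k|\le Kp,\qquad
1\le p+Kc .
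\end{equation}
The problem \eqref{2.2} is equivalent to
\begin{equation}\label{2.8}
V(z)=\inf_\tau\EE_z\Big[\int_0^\tau c(Z_t)\,dt+G(Z_\tau)\Big].
\end{equation}
Clearly $0\le V\le G$ and $V(e_k,x)=g_{kk}$. The risk of a fixed rule is
linear in the prior, so $V$ is concave in $\pi$.
\gap

6.\ Let $V^T$ be the value of \eqref{2.8} with horizon $T$. It is
continuous, because $Z^y\to Z^z$ uniformly on $[0,T]$ in probability as
$y\to z$. By \eqref{2.7}, a stopping time with risk at most $1+\max G$ has
$\EE_z\tau\le K$. Replacing it by $\tau\wedge T$ shows that
$0\le V^T-V\le K/T$. Thus $V$ is continuous. Set
\begin{equation}\label{2.9}
D_k=\{V=G_k\},\qquad D=D_1\cup\dots\cup D_m,\qquad C=E\setminus D
\end{equation}
and let $\tau_D$ be the first entry time of $Z$ into $D$. The
finite-horizon theory \cite[Section 2]{PS} and the uniform convergence of
$V^T$ give that
\begin{equation}\label{2.10}
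V(Z_t)+\int_0^tc(Z_s)\,ds\ \text{ is a submartingale, and a martingale up
to }\tau_D .
\end{equation}
By \eqref{2.7} the time $\tau_D$ is then integrable. It is optimal to stop
at $\tau_D$ and to take a decision $k$ with $Z_{\tau_D}\in D_k$. The problem
is therefore to find the sets $D_k$. Where $H_k<0$, a short wait improves
on taking decision $k$ at once, so that
\begin{equation}\label{2.11}
D_k\subseteq\{G_k=G,\ H_k\ge0\}.
\end{equation}
We shall also use the open set
$R_k=\{H_k>0\text{ and }G_k<G_l\text{ for all }l\ne k\}$.

\section{Sequential decisions: Optimal stopping boundaries}

In this section we show that each $D_k$ lies above the graph of a
continuous function.
\gap

1.\ Let $\Xi^z$ and $\Xi^y$ solve one stochastic differential equation with
locally Lipschitz coefficients, driven by the same Brownian motion. Let $z$
belong to a compact set $\cK$, and fix $r>0$ such that the closed
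$2r$-neighbourhood of $\cK$ in the state space is compact. For
$0<\eta\le r$ and $|y-z|\le\eta/2$ set
\begin{equation}\label{3.1}
\zeta=1\wedge\inf\{t\ge0:\ |\Xi^z_t-z|\ge r\ \text{ or }\
|\Xi^y_t-\Xi^z_t|\ge\eta\}.
\end{equation}

\textbf{Lemma 1.} \emph{Every stopping time $\tau\le\zeta$ satisfies
$\PP(\tau=\zeta)\le K\,\EE\tau$, where $K$ does not depend on $z$, $y$,
$\tau$ or $\eta$.}
\Gap

\textbf{Proof.} Up to $\zeta$, the process $\xi=\Xi^y-\Xi^z$ and its drift
and diffusion coefficients are bounded by $K\eta$. It\^o's formula gives
$\EE|\xi_\tau-\xi_0|^2\le K\eta^2\,\EE\tau$, and similarly
$\EE|\Xi^z_\tau-z|^2\le K\,\EE\tau$. Now take expectations in
\[
I(\tau=\zeta)\le\tau+r^{-2}|\Xi^z_\tau-z|^2+4\eta^{-2}|\xi_\tau-\xi_0|^2 .
\]
This gives the claim.\qed
\Gap

2.\ Write $\pi^{(k)}=\pi-\pi_ke_k$.
\Gap

\textbf{Proposition 2.} \emph{For each $k$ there is a finite continuous
function $\beta_k(\psi,x)\ge0$, defined for $\psi\in[0,\infty)^N$ with
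$\psi_k=0$ and $x\in\cX$, convex and positively homogeneous in $\psi$, such
that
\begin{equation}\label{3.2}
D_k=\{(\pi,x)\in E:\ \pi_k\ge\beta_k(\pi^{(k)},x)\}.
\end{equation}
The open set $O_k=\{\pi_k>\beta_k(\pi^{(k)},x)\}$ is connected and dense
in $D_k$, and $\{e_k\}\times\cX\subseteq O_k\subseteq R_k$.}
\Gap

\textbf{Proof.} 1.\ \emph{Change of measure}. We work under the measure for
which $\theta\equiv k$. Let $\Xi=(\varPsi,X)$ solve
\begin{equation}\label{3.3}
d\varPsi^i_t=(\varPsi_tQ)_i\,dt+\varPsi^i_t\,(\rho_i-\rho_k)(X_t)\cdot
dB_t,\qquad dX_t=\mu_k(X_t)\,dt+\sigma(X_t)\,dB_t
\end{equation}
in $[0,\infty)^N\times\cX$. This is the unnormalised filter. If
$\varPsi_0=\pi$, then $\sum_i\varPsi^i$ is the density process of
$\PP_{\pi,x}$ in the filtration of $Y$, and $\varPi=\varPsi/\sum_i\varPsi^i$.

Extend $u=G_k-V$ to a positively homogeneous function of $\psi$, and the
sets $D_l$ to cones. By \eqref{2.10} and the change of measure,
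\begin{equation}\label{3.4}
u(\Xi_t)-\int_0^tH_k(\Xi_s)\,ds\ \text{ is a supermartingale, and a
martingale up to }\tau_D .
\end{equation}
Write $y+se_k$ for the point obtained from $y$ by adding $s\ge0$ to
$\psi_k$. Since $e_kQ=0$, we have $\Xi^{y+se_k}=\Xi^y+se_k$. The function
$u$ is continuous, non-negative, convex and homogeneous in $\psi$, and zero
at $\psi=e_k$. Hence $u(y+se_k)\le u(y)$.
\gap

2.\ \emph{Comparison}. Take $\cK$, $r$ and $\eta$ as in Lemma 1. Let
$\omega(\eta)\ge\eta$ be a modulus of continuity of $u$ on the
$2r$-neighbourhood of $\cK$. We claim that for some constant $K_0$
\begin{equation}\label{3.5}
z\in\cK,\quad u(z)=0,\quad|y-z|\le\eta/2\quad\Longrightarrow\quad
u\big(y+K_0\,\omega(\eta)e_k\big)=0 .
\end{equation}
Put $s=K_0\,\omega(\eta)$. Let $\tau$ be the minimum of $\zeta$ and the
entry time of $\Xi^y+se_k$ into $D$. Apply the martingale part of
\eqref{3.4} to $\Xi^y+se_k$ and the supermartingale part to $\Xi^z$. This
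yields
\begin{equation}\label{3.6}
u(y+se_k)\le\EE\Delta+(K\eta-sc_k)\,\EE\tau,\qquad
\Delta:=u(\Xi^y_\tau+se_k)-u(\Xi^z_\tau).
\end{equation}
We always have $\Delta\le\omega(\eta)$. On $\{\tau<\zeta\}$ the point
$\Xi^y_\tau+se_k$ belongs to some $D_l$. If $l=k$, then $\Delta\le0$. If
$l\ne k$, then $u=G_k-G_l$ at that point, while $u\ge G_k-G_l$ everywhere.
In this case $\Delta\le K\eta-s(g_{lk}-g_{kk})$, which is non-positive for
large $K_0$ by \eqref{2.3}. So Lemma 1 gives
$\EE\Delta\le K\omega(\eta)\,\EE\tau$. The right-hand side of \eqref{3.6} is
therefore non-positive for large $K_0$, and \eqref{3.5} follows.
\gap

3.\ \emph{The boundary}. Define
$\beta_k(\psi,x)=\inf\{s\ge0:u(\psi+se_k,x)=0\}$. This function is convex
and homogeneous in $\psi$, and \eqref{3.2} holds. Taking $z=(0,x)$ in
\eqref{3.5} and using homogeneity shows that $\beta_k$ is locally bounded.
Taking next $z=(\psi+\beta_k(\psi,x)e_k,x)$ shows that, locally,
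\begin{equation}\label{3.7}
\beta_k(\psi',x')\le\beta_k(\psi,x)+K_0\,\omega\big(2|(\psi',x')-(\psi,x)|
\big).
\end{equation}
Thus $\beta_k$ is continuous.

If $(\pi,x)\in D_k$, then $((1-s)\pi+se_k,x)\in O_k$ for $0<s\le1$. Hence
$O_k$ is dense in $D_k$, and each of its points is joined within $O_k$ to
the connected set $\{e_k\}\times\cX$. Finally, every point of $O_k$ has the
form $y+se_k$ with $s>0$ and $u(y)=0$. By \eqref{2.11}, \eqref{2.3} and
$H_k(e_k)>0$, it belongs to $R_k$.\qed

\section{Sequential decisions: Integral equations}

In this section we express $V$ through the sets $D_k$ and the marginal laws
of $Z$.
\gap

1.\ Let $S=(S_1,\dots,S_m)$ be a family of closed subsets of $E$. Set
$h_S(z)=c(z)$ if $z$ belongs to none of them. Otherwise set
$h_S(z)=-\LL G_k(z)$, where $k$ is the least index with $z\in S_k$. Define
\begin{equation}\label{4.1}
U_S(z)=\int_0^\infty\EE_z\,h_S(Z_t)\,dt+\EE_z\,G(\varPi_\infty).
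\end{equation}
By \eqref{2.7} this is well defined in $(-\infty,\infty]$. The last term
does not depend on $S$. We write $h_D$ and $U_D$ when
$S=(D_1,\dots,D_m)$.
\gap

2.\ To show that $V=U_D$ we must identify the drift of $V(Z)$ while $Z$ is
on $\partial D$. We do not know that $Z$ spends zero time there, and $V$
need not be differentiable there. The next lemma needs neither fact.
\Gap

\textbf{Lemma 3.} \emph{Let $Z$ solve an equation of the form \eqref{2.5}
in $E$ with bounded Lipschitz coefficients, and suppose that
$z+\Gamma(z)w\in E$ for all $z\in E$ and $|w|\le\eps$, where $\eps>0$. Let
$u\ge0$ be bounded and Lipschitz on $E$. Suppose that under every $\PP_z$
the process $u(Z_t)-\int_0^t\kappa_s\,ds$ is a martingale, for a
progressively measurable $\kappa$ with $|\kappa|\le K$. Then $\kappa_t=0$
on $\{u(Z_t)=0\}$, almost everywhere for $dt\otimes\PP_z$.}
\Gap

\textbf{Proof.} 1.\ \emph{Quadratic growth}. Extend $u$ to a bounded
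non-negative Lipschitz function on the ambient Euclidean space. Fix $z$
with $u(z)=0$, and set $v(w)=u(z+\Gamma(z)w)$. Let
$|w|\le\sqrt h\le\eps\wedge1$ and $y=z+\Gamma(z)w$. For $t\le2h$ we have
$\EE|Z^y_t-z|^2\le Kh$. It\^o's isometry then gives
$\|Z^y_t-y-\Gamma(z)W_t\|_{L^2}\le Kh$, and so
\begin{equation}\label{4.2}
\|u(Z^y_t)-v(w+W_t)\|_{L^2}\le Kh\quad\text{for } t\le2h .
\end{equation}
By hypothesis $|\EE u(Z^y_t)-u(y)|\le Kt$. Together with \eqref{4.2}, this
shows that
\[
\EE\,v(W_{2h})\le Kh\qquad\text{and}\qquad v(w)\le\EE\,v(w+W_h)+Kh .
\]
The density of $w+W_h$ is at most $2^{n/2}e^{|w|^2/(2h)}$ times that of
$W_{2h}$. As $v\ge0$, it follows that $v(w)\le Kh$. Taking $h=|w|^2$ gives
$v(w)\le K|w|^2$ for small $w$, and hence for all $w$ because $v$ is
bounded. Using \eqref{4.2} with $w=0$ once more, we obtain
\begin{equation}\label{4.3}
\EE_z\,u(Z_h)^2\le Kh^2\quad\text{whenever } u(z)=0 .
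\end{equation}

2.\ \emph{The drift on the zero set}. Let $J_t=I(u(Z_t)=0)$ and fix $T>0$.
By the martingale property,
\[
\EE_z\!\int_0^T\!J_t\operatorname{sign}(\kappa_t)\,\frac1h\int_t^{t+h}\!
\kappa_s\,ds\,dt=\EE_z\!\int_0^T\!J_t\operatorname{sign}(\kappa_t)\,
\frac{u(Z_{t+h})}h\,dt .
\]
As $h\downarrow0$ the left-hand side tends to
$\EE_z\int_0^TJ_t|\kappa_t|\,dt$. By the Cauchy-Schwarz inequality, the
Markov property and \eqref{4.3}, the right-hand side is at most
\[
K\sqrt T\,\Big(\EE_z\!\int_0^TJ_t(1-J_{t+h})\,dt\Big)^{1/2}.
\]
This tends to zero, since translation is continuous in $L^1$.\qed
\Gap

\textbf{Theorem 4.} \emph{For every $z\in E$ the process
$V(Z_t)+\int_0^th_D(Z_s)\,ds$ is a $\PP_z$-martingale, and $V(z)=U_D(z)$.}
\Gap

\textbf{Proof.} 1.\ \emph{Time change}. Choose $\chi:\cX\to(0,1]$ such that
$\chi$, $\chi\rho_i$, $\chi\alpha$ and $\chi\Gamma$, extended by zero for
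$x\notin\cX$, are bounded and Lipschitz. To construct it, sum the members of
a smooth compactly supported partition of unity with sufficiently small
positive weights. Let $\hat Z$ be $Z$ time-changed by the inverse of
$\int_0^t\chi^{-2}(X_s)\,ds$, which is a homeomorphism of $[0,\infty)$.

The process $\hat Z$ has the bounded Lipschitz coefficients $\chi^2\alpha$
and $\chi\Gamma$. It also satisfies the condition on $E$ in Lemma 3.
Indeed, for small $w$ the numbers
$\pi_i(1+\chi(\rho_i-\bar\rho)\cdot w)$ are non-negative with sum one, and
$|\chi\sigma|\le K\dist(\,\cdot\,,\R^d\setminus\cX)$.
\gap

2.\ \emph{Lipschitz approximation}. Take $\gamma>1$ so large that
$e^{-2(\gamma-1)t}|\hat Z^y_t-\hat Z^z_t|^2$ is a supermartingale for all
$y,z$. Put $f=\chi^2c+\gamma V$, choose bounded Lipschitz functions
$f_j\downarrow f$, and set
\begin{equation}\label{4.4}
V_j(z)=\inf_\tau\EE_z\Big[\int_0^\tau e^{-\gamma t}f_j(\hat Z_t)\,dt+
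e^{-\gamma\tau}G(\hat Z_\tau)\Big].
\end{equation}
By the choice of $\gamma$ each $V_j$ is Lipschitz. By \eqref{2.10} the
process $e^{-\gamma t}V(\hat Z_t)+\int_0^te^{-\gamma s}f(\hat Z_s)\,ds$ is
a bounded submartingale, and a martingale until $\hat Z$ enters $D$. So
\eqref{4.4} with $f$ in place of $f_j$ has value $V$. Consequently
\begin{equation}\label{4.5}
V\le V_j\le G\qquad\text{and}\qquad V_j\downarrow V .
\end{equation}

3.\ \emph{Identification of the drift}. The process
$V_j(\hat Z_t)+\int_0^t(f_j-\gamma V_j)(\hat Z_s)\,ds$ is a submartingale,
and a martingale until $\hat Z$ enters $\{V_j=G\}$. At that entry time
$V_j=G_k$ for some $k$, and afterwards $V_j(\hat Z)$ is dominated by
$G_k(\hat Z)$, which has a bounded drift. It follows that
$|\EE_zV_j(\hat Z_t)-V_j(z)|\le Kt$ for all $z$ and $t$. By the Markov
property and the Doob-Meyer decomposition, $V_j(\hat Z)$ is a martingale
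plus the integral of a bounded drift.

On the open set $\{V_j<G\}$ this drift is $\gamma V_j-f_j$. On
$\{V_j=G_k\}$ it is $\chi^2\LL G_k$, by Lemma 3 applied to $G_k-V_j$. It
can thus be written as $\ell_j(\hat Z_t)$, where we use the least $k$ if
there is a choice. By \eqref{4.5} we have $V_j=V$ on $D$, and each point of
$C$ lies in $\{V_j<G\}$ for large $j$. Hence $\ell_j\to-\chi^2h_D$
pointwise and boundedly. Therefore
$V(\hat Z_t)+\int_0^t(\chi^2h_D)(\hat Z_s)\,ds$ is a martingale. Undoing
the time change shows that the process in the statement is a local
martingale. It is bounded on bounded time intervals, so it is a martingale.
\gap

4.\ \emph{Passage to the limit}. We now have
$V(z)=\EE_zV(Z_t)+\EE_z\int_0^th_D(Z_s)\,ds$. By \eqref{2.7} this implies
$\int_0^\infty\PP_z(Z_t\in C)\,dt<\infty$. Choose $t_j\to\infty$ with
$\PP_z(Z_{t_j}\in C)\to0$. Since $V=G$ outside $C$, we get
$\EE_zV(Z_{t_j})\to\EE_zG(\varPi_\infty)$, and $V=U_D$ follows.\qed
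\Gap

3.\ If $X$ is non-degenerate, the continuity in Proposition 2 can be
improved, although $Z$ remains degenerate.
\Gap

\textbf{Proposition 5.} \emph{Suppose that $\sigma$ is invertible. In the
part of $E$ where all $\pi_i$ are positive, $V$ is locally Lipschitz and
the boundary in \eqref{3.2} is a locally Lipschitz graph.}
\Gap

\textbf{Proof.} By \eqref{3.7} it is enough to treat $V$. Fix a closed ball
of small radius $2\eps$ in that part of $E$. Being bounded and concave in
$\pi$, the function $V$ is Lipschitz in $\pi$ on this ball, uniformly in
$x$. Let $z=(\pi,x)$ and $z'=(\pi,x')$ be within $\eps$ of the centre, with
$r_0=|x-x'|>0$.
\gap

1.\ \emph{Coupling}. Start $Z$ at $z$ and $Z'$ at $z'$. As in \cite{LR},
drive $Z'$ by $dW'=dW-2\nu\,(\nu\cdot dW)$, where $\nu$ is the unit vector
in the direction of $\sigma^{-1}(X')\xi$ and $\xi=X-X'$. Let $\zeta$ be the
first time at which $\xi=0$ or one of the processes reaches the boundary of
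the ball. Before $\zeta$ the process $\xi$ has a bounded drift and the
diffusion coefficient
\[
\sigma(X)-\sigma(X')+2\sigma(X')\nu\nu^{\mathsf T}.
\]
The vector $\sigma(X')\nu$ is parallel to $\xi$, and its length is bounded
away from zero. The remaining part is bounded by $K|\xi|$. For small $\eps$,
It\^o's formula therefore shows that $|\xi|$ has a bounded drift and a
volatility bounded away from zero. For large $a$ the drift of
$1-e^{-a|\xi|}$ is then at most $-1/K$, whence $\EE\zeta\le Kr_0$. Put
$\Theta=\sup_{t\le\zeta}(|Z_t-z|+|Z'_t-z|)$. Since $\Theta$ is bounded,
Doob's inequality gives $\EE\Theta^2\le K(r_0^2+\EE\zeta)\le Kr_0$.
\gap

2.\ \emph{The posteriors}. Let $\Gamma_1$ be the diffusion coefficient of
$\varPi$, and set
\[
\Lambda_t=\varPi_t-\varPi'_t-\Gamma_1(z)\sigma^{-1}(x)\,\xi_t .
\]
Then $|\Lambda_0|\le Kr_0$, the drift of $\Lambda$ is bounded, and its
diffusion coefficient is bounded by $K(|Z_t-z|+|Z'_t-z|)$. The
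Burkholder-Davis-Gundy and Cauchy-Schwarz inequalities give
$\EE|\Lambda_\zeta|\le K(r_0+\EE\zeta+\EE[\Theta\sqrt\zeta\,])\le Kr_0$. At
time $\zeta$, either $\Theta\ge\eps$, or $X_\zeta=X'_\zeta$ and
$\Lambda_\zeta=\varPi_\zeta-\varPi'_\zeta$. Theorem 4 now yields
\[
|V(z)-V(z')|\le K\big(\EE\zeta+\EE|\Lambda_\zeta|+\PP(\Theta\ge\eps)\big)
\le Kr_0
\]
as required.\qed

\section{Sequential decisions: Proof of uniqueness}

In this section we single out the optimal sets among all solutions to the
integral equations.
\gap

1.\ In view of \eqref{2.11}, call a family $S=(S_1,\dots,S_m)$ of closed
sets \emph{admissible} if each $S_k$ is contained in
$\{G_k=G,\ H_k\ge0\}$ and contains a point of $\{e_k\}\times\cX$. No
convexity or regularity is required. The system of nonlinear Fredholm
equations for $S$ is
\begin{equation}\label{5.1}
\int_0^\infty\EE_z\,h_S(Z_t)\,dt=G(z)-\EE_z\,G(\varPi_\infty)\quad
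\text{for } z\in\partial S_1\cup\dots\cup\partial S_m .
\end{equation}

2.\ An equation imposed at $z$ carries information only about the region
that $Z$ can reach from $z$. This suggests the following variant of
\cite[Definition 5]{EP}.
\Gap

\textbf{Definition 6 (Trap point).} \emph{Let $F\subseteq E$ be closed. A
point of $\partial F$ is a trap point of $F$ if it has an open
neighbourhood $\cO$ such that $Z$, started anywhere in $F\cap\cO$, almost
surely stays in $F$ until it leaves $\cO$.}
\Gap

This is a local property of $F$ and of the coefficients of $Z$. It does not
involve the costs or the value function. Our main result is the following.
\Gap

\textbf{Theorem 7.} \emph{The family $(D_1,\dots,D_m)$ is the unique
admissible solution $S$ to \eqref{5.1} such that, for each $k$, the set
$S_k$ has no trap point in $R_k$. The Bayes risk is $U_D$, and the optimal
rule is to stop at $\tau_D$ and to take a decision $k$ with
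$Z_{\tau_D}\in D_k$.}
\Gap

\textbf{Proof.} The family $(D_1,\dots,D_m)$ is admissible, and it solves
\eqref{5.1} by Theorem 4. The last sentence of the statement has already
been proved. Two things remain.
\gap

\emph{Part I}: The set $D_k$ has no trap point in $R_k$. Let
$z\in D_k\cap R_k$, and suppose that $Z^z$ stays in $D_k$ until it leaves
some neighbourhood $\cO$ of $z$. We show that $z$ is an interior point of
$D_k$.

Choose $r$ so that the closed ball of radius $2r$ about $z$ is a compact
subset of $\cO\cap R_k$. On this ball $H_k\ge\eps$ for some $\eps>0$, and
$D$ coincides with $D_k$. Let $\omega$ be a modulus of continuity of
$u=G_k-V$ on the ball. For $|y-z|\le\eta/2$ define $\zeta$ by \eqref{3.1}
with $\Xi=Z$, and let $\tau$ be the minimum of $\zeta$ and the entry time
of $Z^y$ into $D$.

On $\{\tau<\zeta\}$ we have $u(Z^y_\tau)=0$. On $\{\tau=\zeta\}$ we have
$u(Z^y_\tau)\le\omega(\eta)$, because $u(Z^z_\zeta)=0$. By \eqref{2.10} and
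Lemma 1,
\begin{equation}\label{5.2}
u(y)=\EE\Big[u(Z^y_\tau)-\int_0^\tau H_k(Z^y_t)\,dt\Big]\le
\big(K\omega(\eta)-\eps\big)\,\EE\tau .
\end{equation}
The constant $K$ does not depend on $\eta$. For small $\eta$ we therefore
get $u(y)=0$ whenever $|y-z|\le\eta/2$, as claimed.
\gap

\emph{Part II}: Let $S$ be an admissible solution to \eqref{5.1}. By the
strong Markov property and \eqref{2.7}, every stopping time $\tau$
satisfies
\begin{equation}\label{5.3}
U_S(z)=\EE_z\Big[\int_0^\tau h_S(Z_t)\,dt+U_S(Z_\tau)I(\tau<\infty)+
G(\varPi_\infty)I(\tau=\infty)\Big].
\end{equation}
The martingale $G_k(Z_t)-\int_0^t\LL G_k(Z_s)\,ds$ is uniformly integrable
by \eqref{2.7}, so that also
\begin{equation}\label{5.4}
G_k(z)=\EE_z\Big[G_k(\varPi_\tau)-\int_0^\tau\LL G_k(Z_t)\,dt\Big].
\end{equation}

1.\ \emph{We have $U_S=G_k$ on $S_k$}. For $l\ne k$ the linear function
$G_l-G_k$ is non-negative on $S_k$ and negative at $e_l$. It is therefore
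positive on the interior of $S_k$. So this interior meets no other $S_l$,
and $h_S=-\LL G_k$ there. Start at $z\in S_k$ and let $\tau$ be the entry
time into $\partial S_k$. If $\tau<\infty$, then $U_S(Z_\tau)=G_k(Z_\tau)$
by \eqref{5.1}. If $\tau=\infty$, then $Z$ stays in $S_k$ and
$G(\varPi_\infty)=G_k(\varPi_\infty)$. Now compare \eqref{5.3} with
\eqref{5.4}.
\gap

2.\ \emph{We have $U_S\ge V$ on $E$}. Let $\tau$ be the entry time into
$S_1\cup\dots\cup S_m$. If $\PP_z(\tau=\infty)>0$, then $U_S(z)=\infty$ by
\eqref{2.7}. Otherwise \eqref{5.3} and Step 1 show that $U_S(z)$ is the
risk of $\tau$ in \eqref{2.8}.
\gap

3.\ \emph{Every point of $\partial S_k\cap O_k$ is a trap point of $S_k$}.
Start at $z\in S_k\cap O_k$ and let $\tau$ be the exit time from $O_k$.
Since $O_k\subseteq R_k$, this set meets no $S_l$ with $l\ne k$. Thus
$h_S+\LL G_k$ equals $0$ on $O_k\cap S_k$ and $H_k$ on
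$O_k\setminus S_k$. Moreover $Z_{t\wedge\tau}\in D_k$, so
$U_S(Z_{t\wedge\tau})\ge G_k(Z_{t\wedge\tau})$ by Step 2. Subtracting
\eqref{5.4} from \eqref{5.3} at time $t\wedge\tau$, and using Step 1, we
find that
\begin{equation}\label{5.5}
0=U_S(z)-G_k(z)\ge\EE_z\int_0^{t\wedge\tau}H_k(Z_s)\,I(Z_s\notin S_k)\,ds
\end{equation}
for all $t$. Now $H_k>0$ on $O_k$, the set $S_k$ is closed, and the paths
are continuous. Hence $Z$ stays in $S_k$ until $\tau$. This proves the
claim with $\cO=O_k$.
\gap

4.\ \emph{Conclusion}. Suppose now that no $S_k$ has a trap point in
$R_k$. By Step 3 the connected set $O_k$ does not meet $\partial S_k$. It
does meet $S_k$, at a point of $\{e_k\}\times\cX$. So $O_k\subseteq S_k$,
and taking closures gives $D_k\subseteq S_k$.

Admissibility gives $D\cap S_k\subseteq D_k$, and hence $h_S=h_D$ on $D$.
On $C$ we have $h_S\le c=h_D$, since $H_k\ge0$ on $S_k$. Theorem 4
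therefore yields $U_S\le U_D=V$. By Step 1 we get $G_k\le V$ on $S_k$,
which means that $S_k\subseteq D_k$.\qed
\Gap

3.\ The next proof shows that near a trap point every direction of the
noise is tangent to the boundary. For $d\ge2$ this is often impossible. If
$\sigma$ is invertible, define vector fields on $\cX$ by
\begin{equation}\label{5.6}
A_i=(\sigma\sigma^{\mathsf T})^{-1}(\mu_i-\mu_N)\quad\text{for }
1\le i<N .
\end{equation}

\textbf{Theorem 8.} \emph{Suppose that $\sigma$ is invertible, and that no
non-trivial linear combination of $A_1,\dots,A_{N-1}$ with constant
coefficients is a gradient on a non-empty open set. Then a set which is the
closure of its interior has no trap points. In particular,
$(D_1,\dots,D_m)$ is the only admissible family of such sets that solves
\eqref{5.1}.}
\Gap

\textbf{Proof.} Let $F$ be the closure of its interior, and suppose that it
has a trap point. We may take the neighbourhood $\cO$ to be a ball. The
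part of this ball where all $\pi_i$ are positive is convex and meets both
$F$ and its complement. It thus contains a point $z=(\pi,x)$ of
$\partial F$. We replace $\cO$ by this part, and show that $z$ is interior
to $F$, which is a contradiction.
\gap

1.\ \emph{Tangency}. Let $y\in F\cap\cO$. As $h\downarrow0$ we have
$\PP_y(Z_h\in F)\to1$, and $(Z_h-y-\Gamma(y)W_h)/\sqrt h\to0$ in
probability. So the functions
\[
w\mapsto\dist\big(y+\sqrt h\,\Gamma(y)w,F\big)/\sqrt h
\]
tend to zero in Gaussian measure. They are uniformly Lipschitz, so they
tend to zero at every $w$.

We now use Nagumo's theorem \cite{Na,Br}. It states that if a locally
Lipschitz vector field $v$ satisfies $\dist(y+tv(y),F)=o(t)$ as
$t\downarrow0$ at every $y\in F\cap\cO$, then its integral curves started
in $F\cap\cO$ remain in $F$ until they leave $\cO$. We apply it to
$v=\Gamma\sigma^{-1}e$ with $e\in\R^d$. By \eqref{2.4} these curves satisfy
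\begin{equation}\label{5.7}
\dot x=e,\qquad\tfrac d{dt}\log(\pi_i/\pi_N)=A_i(x)\cdot e .
\end{equation}
Starting from $z$, we may therefore move $x$ along any sufficiently short
polygonal path, and change each $\log(\pi_i/\pi_N)$ by the line integral of
$A_i$, without leaving $F$.
\gap

2.\ \emph{Loops}. This step is a form of Chow's accessibility argument. Let
$\Delta$ be an oriented triangle with a vertex at $x$, contained in a small
ball about $x$. For $s\in[0,1]$ let $\Omega_\Delta(s)\in\R^{N-1}$ be the
vector of circulations of the $A_i$ around the image of $\Delta$ under the
dilation by $s$ about $x$. The function $\Omega_\Delta$ is Lipschitz and
$\Omega_\Delta(0)=0$.

The derivatives $\Omega'_\Delta(s)$, taken over all $\Delta$ and all points
of differentiability $s\in(0,1)$, span $\R^{N-1}$. Otherwise a non-zero
vector $\nu$ would be orthogonal to every $\Omega_\Delta(1)$. Then
$\sum_i\nu_iA_i$ would be the gradient, in the ball, of its integral along
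segments from $x$.

Choose $\Delta_j$ and $s_j$ for $1\le j<N$ with linearly independent
derivatives. The map
\[
(t_1,\dots,t_{N-1})\mapsto\sum_j\big(\Omega_{\Delta_j}(s_j+t_j)-
\Omega_{\Delta_j}(s_j)\big)
\]
is continuous near $0$ and has an invertible derivative at $0$. By
Brouwer's theorem its image contains a neighbourhood of $0$. Each of its
values is the circulation around a loop made of $2(N-1)$ small triangles.
By Step 1, $F$ contains $(\pi',x)$ for all $\pi'$ near $\pi$. Moving $x$
along one more segment shows that $F$ contains a neighbourhood of $z$.

The last assertion follows from Theorem 7, since each $D_k$ is the closure
of its interior by Proposition 2.\qed
\Gap

For example, if $\sigma$ is the identity and $\mu_i(x)=M_ix$, the
hypothesis says that the antisymmetric parts of the matrices $M_i-M_N$ for
$i<N$ are linearly independent.

\section{Testing and detection: The Gapeev-Shiryaev problems}

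In this section there are two drifts $\mu_0$ and $\mu_1$. As in \cite{EP},
$\varPhi$ denotes the posterior odds in favour of $\mu_1$, and
$\rho=\rho_1-\rho_0$ is the signal-to-noise ratio.
\gap

1.\ In sequential testing, time has unit cost and a wrong rejection of
$\mu_i$ costs $a_i>0$. Set $M(\varphi)=a_1\varphi\wedge a_0$. Under the law
$\PP^0$ of the drift $\mu_0$ we have
$d\varPhi_t=\varPhi_t\,\rho(X_t)\cdot dB_t$. The Bayesian law of the
observations has density process $(1+\varPhi_t)/(1+\varPhi_0)$ with respect
to $\PP^0$. For the sets $\{\varphi\le b_0(x)\}$ and
$\{\varphi\ge b_1(x)\}$, the system \eqref{5.1} thus becomes
\begin{equation}\label{6.1}
\int_0^\infty\!\EE^0_{\varphi,x}\big[(1+\varPhi_t)\,I\big(b_0(X_t)<
\varPhi_t<b_1(X_t)\big)\big]dt=M(\varphi)-\EE^0_{\varphi,x}
M(\varPhi_\infty)
\end{equation}
for $\varphi\in\{b_0(x),b_1(x)\}$ and $x\in\cX$. The last term vanishes if
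$\int_0^\infty|\rho(X_t)|^2dt=\infty$ almost surely.

In quickest detection, the change occurs at rate $\lambda>0$, a false alarm
costs one, and delay costs $c>0$ per unit time. Under the law $\PP^\infty$
of no change we have
$d\varPhi_t=\lambda(1+\varPhi_t)\,dt+\varPhi_t\,\rho(X_t)\cdot dB_t$. The
density process is now $e^{-\lambda t}(1+\varPhi_t)/(1+\varPhi_0)$. Using
\eqref{5.4} with $\tau=\infty$, we see that \eqref{5.1} for the set
$\{\varphi\ge b(x)\}$ is the equation \eqref{1.1}.
\Gap

\textbf{Corollary 9.} \emph{Let $X$ be any diffusion as in Section 2.}

(i) \emph{The optimal testing boundaries are the unique continuous
solution $0<b_0\le a_0/a_1\le b_1<\infty$ to \eqref{6.1} whose two stopping
sets have no trap point with $\varphi\ne a_0/a_1$.}

(ii) \emph{The optimal detection boundary is the unique continuous solution
$\lambda/c\le b<\infty$ to \eqref{1.1} whose stopping set has no trap point
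with $\varphi>\lambda/c$.}

(iii) \emph{If $\sigma$ is invertible, the optimal boundaries are locally
Lipschitz. Any other continuous solution within the above bounds has a
component $\tilde b$ which satisfies
\begin{equation}\label{6.2}
\nabla\log\tilde b=(\sigma\sigma^{\mathsf T})^{-1}(\mu_1-\mu_0)
\end{equation}
on a non-empty open set.}
\Gap

\textbf{Proof.} Parts (i) and (ii) follow from Proposition 2 and Theorem 7,
and the Lipschitz property follows from Proposition 5. Any other solution
has a trap point. Near that point the flows \eqref{5.7} preserve the
stopping set in both time directions, so they preserve its boundary. This
gives \eqref{6.2}.\qed
\Gap

When $d=1$, the relation \eqref{6.2} says that $\tilde b$ is a constant
multiple of $\exp\int\rho/\sigma$ on an interval. These are the curves in
\cite[(5.12)]{EP}.
\gap

2.\ The following two examples have $\cX=\R$ and satisfy the hypotheses of
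\cite[Theorems 2 and 6]{EP}, with an increasing signal-to-noise ratio. The
first shows that the condition on trap points cannot be dropped.
\Gap

\textbf{Example 10 (Failure of uniqueness).} Consider quickest detection
with $\mu_1=-\mu_0=\sigma^2/2$, where $\sigma>0$ is bounded, analytic and
increasing (possibly constant). Then $\rho=\sigma$, and the optimal
boundary $b$ is increasing by \cite[Theorem 6]{EP}. It\^o's formula gives
\[
d\big(\varPhi_te^{-X_t}\big)=\lambda(1+\varPhi_t)e^{-X_t}dt .
\]
For $\kappa>0$ set $b_\kappa(x)=b(x)\vee\kappa e^x$. After a start at
$(b_\kappa(x),x)$ we have $\varPhi_t\ge\kappa e^{X_t}$ for all $t$. The
events $\{\varPhi_t<b_\kappa(X_t)\}$ and $\{\varPhi_t<b(X_t)\}$ therefore
coincide. By Theorem 4, the left-hand side of \eqref{1.1} for $b_\kappa$ is
then a multiple of $V-G$ at the starting point. That point lies in $D$, so
this is zero. Thus every $b_\kappa$ is a continuous increasing solution to
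\eqref{1.1} with $b_\kappa\ge\lambda/c$. The functions $b_\kappa$ with
$\kappa>b(0)$ are distinct, and none of them equals $b$.
\Gap

\textbf{Example 11 (Failure of smooth fit).} Consider sequential testing
with $a_0=a_1=1$, $\mu_0=0$ and $\mu_1=\sigma^2$, where
\[
\rho(x)=\sigma(x)=1+\frac{2L}{1+(2L)^{-x}}
\]
and $L$ is large. This function is bounded, analytic and increasing, with
$\sigma\le2$ on $(-\infty,-1]$ and $\sigma\ge L$ on $[0,\infty)$. The
function $\hat V=(1+\varphi)V$ is given by
\begin{equation}\label{6.3}
\hat V(\varphi,x)=\inf_\tau\EE^0_{\varphi,x}\Big[\int_0^\tau(1+\varPhi_t)
\,dt+\varPhi_\tau\wedge1\Big]
\end{equation}
where $X$ is a martingale and
$\varPhi_t=\varphi\exp(X_t-x-\langle X\rangle_t/2)$. Recall that
$b_0<1<b_1$ by \cite[(3.6)]{EP}, and set $q(x)=\log b_1(x)-x$.

First start at $(5e^3,-2)$, and let $\zeta$ be the minimum of $1$ and the
exit time of $X$ from $(-3,-1)$. Then $\varPhi\ge5$ up to $\zeta$. For any
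$\tau$ we have
\[
\PP^0(\tau\ge\zeta)\le\EE^0\big[(X_{\tau\wedge\zeta}+2)^2+\tau\wedge\zeta
\big]\le5\,\EE^0(\tau\wedge\zeta).
\]
The cost of $\tau$ is at least
$5\,\EE^0(\tau\wedge\zeta)+\PP^0(\tau<\zeta)\ge1$. So immediate stopping is
optimal, and $q(-2)\le5+\log5$.

Next start at $(5e^6,1)$, and stop when $X$ hits $0$ or $\langle X\rangle$
reaches $16$. By time change, the law of $\varPhi_\tau$ does not depend on
$L$. It charges $(0,1)$, since $6+\log5<8$. Moreover $\tau\le16/L^2$, so
the expected running cost tends to zero as $L\to\infty$. For large $L$ we
get $\hat V(5e^6,1)<1$, that is, $q(1)>5+\log5$.

Since also $q(x)\ge-x$, the function $q$ attains its minimum over
$(-\infty,1]$ at some $x_*<1$. Start at $(\varphi_*,x_*)$ with
$\varphi_*=b_1(x_*)$. Let $\tau>0$ be the first time at which $t$, $X_t$ or
$\varPhi_t$ equals $1$. For $0<t<\tau$ we have
$\log\varPhi_t-X_t<q(x_*)\le q(X_t)$, so the process is in $C$. Theorem 4
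gives
\[
1=\EE^0_{\varphi_*,x_*}\Big[\int_0^\tau(1+\varPhi_t)\,dt+
\hat V(\varPhi_\tau,X_\tau)\Big].
\]
Use the same $\tau$ from $((1-\eps)\varphi_*,x_*)$, and recall that
$\hat V$ is increasing in $\varphi$. We obtain
\[
\hat V\big((1-\eps)\varphi_*,x_*\big)\le1-\eps\,\EE^0_{\varphi_*,x_*}\!
\int_0^\tau\varPhi_t\,dt .
\]
Hence the left derivative of $\hat V(\,\cdot\,,x_*)$ at $\varphi_*$ is
strictly positive, while the right derivative is zero. Smooth fit fails at
this point, which is probabilistically irregular for $D$.

\section{Optimal stopping: General diffusions}

The statistical structure served mainly to show that the sets $O_k$ are
connected and dense in $D_k$. In this section we record what the same proofs
give without it.

Let $Z$ be a non-exploding solution to \eqref{2.5} in an open set
$E\subseteq\R^d$, with arbitrary locally Lipschitz coefficients. For a
bounded continuous function $H$ and $\lambda>0$ set
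\begin{equation}\label{7.1}
V(z)=\inf_\tau\EE_z\!\int_0^\tau\!e^{-\lambda t}H(Z_t)\,dt,\qquad
U_S(z)=\int_0^\infty\!e^{-\lambda t}\,\EE_z\big[H(Z_t)I(Z_t\notin S)\big]dt
\end{equation}
where $\tau$ may be infinite. Let $D=\{V=0\}$, and let $O$ be the set of
interior points of $D$ at which $H>0$.
\Gap

\textbf{Theorem 12.} \emph{We have $V=U_D$, and $D$ has no trap point in
$\{H>0\}$. If $O$ is dense in $D$, then $D$ is the only closed set
$S\subseteq\{H\ge0\}$ which meets every connected component of $O$, has no
trap point in $\{H>0\}$, and satisfies $U_S=0$ on $\partial S$.}
\Gap

\textbf{Proof.} The function $V$ is bounded and continuous, being the
uniform limit of its finite-horizon versions. The property \eqref{2.10}
holds with $c$ replaced by the bounded continuous function $H-\lambda V$.
Steps 1--3 in the proof of Theorem 4 apply with this $c$, with $m=1$ and
$G=0$. They show that
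$V(Z_t)+\int_0^t(H-\lambda V)(Z_s)I(Z_s\notin D)\,ds$ is a martingale.
Since $V=0$ on $D$, discounting and letting $t\to\infty$ gives $V=U_D$.

Part I in the proof of Theorem 7 applies with $u=-V$ and with
$H+\lambda u\ge H$ in place of $H_k$. So $D$ has no trap point in
$\{H>0\}$. It is also contained in $\{H\ge0\}$, and so has all the stated
properties.

Let $S$ be any set with these properties. Stopping at $\partial S$ gives
$U_S=0$ on $S$, and stopping at $S$ then gives $U_S\ge V$. For
$z\in S\cap O$ and the exit time $\tau$ from $O$, it follows that
\[
0=U_S(z)\ge\EE_z\int_0^\tau e^{-\lambda t}H(Z_t)I(Z_t\notin S)\,dt .
\]
Every point of $\partial S\cap O$ would therefore be a trap point, so this
set is empty. Hence $S$ contains every component of $O$, and with them $D$.
As $H\ge0$ on $S$, we get $U_S\le U_D=V$. Thus $V=0$ on $S$, and
$S=D$.\qed

\end{document}
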